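# Integrable polynomial potentials in the quaternion equations of rigid body dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a nonspherical rigid body with a fixed point in a real potential that is a polynomial of arbitrary degree in the quaternions. Apart from potentials with the Lagrange symmetry, we determine all cases that are Liouville integrable with rational integrals. In particular, we settle for such integrals two questions of Bizyaev, Borisov and Mamaev. They concern superpositions of linear and quadratic potentials in the Kovalevskaya case, and the quaternion Euler–Poisson equations. We also construct a new complex generalization of the Kovalevskaya case with three degrees of freedom, which is real for split quaternions.

**Keywords:** rigid body dynamics, quaternions, Kovalevskaya top, nonintegrability, Lax matrix

## 1. Introduction

Few potentials are known for which the rotation of a rigid body is integrable on the whole phase space. Bogoyavlensky [4] found one for an arbitrary tensor of inertia. Reyman and Semenov-Tian-Shansky [2] integrated the Kovalevskaya gyrostat in two homogeneous fields, and Sokolov and Tsiganov [3] added gyroscopic terms to it.

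Further cases appear if terms odd in the quaternions are allowed. Among them are the quaternion cases of Kovalevskaya and Goryachev–Chaplygin [1, 5]. They have a linear integral, and reduction turns them into systems on $e(3)$, such as that of Yehia [6] (see [7] for its present state).

Bizyaev, Borisov and Mamaev [1] left two questions open. The first asks which superpositions of linear and quadratic quaternion potentials are integrable in the Kovalevskaya case. The second, already raised in [5], asks for a proof that an asymmetric body in a linear quaternion potential has no additional integral.

The completeness theorems known to us concern specific fields of degree one or two in the direction cosines. They cover the heavy top (Husson [8], Ziglin [9], Maciejewski and Przybylska [10]), the heavy gyrostat (Gavrilov [11]) and the Kirchhoff equations (Kozlov and Onishchenko [12]). They admit wider classes of integrals than we do. For flat metrics, potentials of arbitrary degree were treated by Kozlov and Treshchev [13] and by Combot [14].

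Here we obtain a classification for the rigid body with no bound on the degree of the potential or of the integrals (Theorem 1). Theorem 2 contains the new integrable family, and Theorem 3 answers the second question.

## 2. Equations of motion

Let $\lambda=\lambda_0+\sum\lambda_i\mathbf e_i$ be the unit quaternion giving the position of the body. Let $\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma$ be the fixed unit vectors in the moving axes, and $\varphi$ the angle of proper rotation. Vectors are identified with pure quaternions. The angular momentum is $\mathbf M$ in the moving axes and $\mathbf N=\lambda\mathbf M\lambda^{-1}$ in the fixed axes. As in [1], $\dot F=\{F,H\}$, where

$$\{M_i,M_j\}=-\varepsilon_{ijk}M_k,\qquad \{\lambda,M_i\}=\tfrac12\lambda\mathbf e_i,\qquad\{\lambda_i,\lambda_j\}=0,$$

$$H=T+\rho M_3+U(\lambda),\qquad T=\tfrac12(\mathbf M,\mathbf{AM}),\qquad \mathbf A=\mathbf I^{-1}=\operatorname{diag}(a_1,a_2,a_3),\quad a_i>0. \tag{1}$$

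We call a system *integrable* if it has three independent integrals in involution that are rational in $\mathbf M,\lambda$. Such integrals extend to the complex phase space.

**Remark 1.** This class contains all integrals polynomial in $\mathbf M$ with smooth coefficients on $S^3$. Indeed, their homogeneous parts satisfy
$$\{F_k,T\}=-\rho\{F_{k+1},M_3\}-\{F_{k+2},U\}.$$
The operator $\{\cdot,T\}$ commutes with left translations, and its kernel in each degree is a finite-dimensional space of Killing tensors. For polynomial $U$, descending induction shows that the translates of each $F_k$ span a finite-dimensional space. Hence $F_k$ is polynomial in $\lambda$.

**Theorem 1.** *Let $U$ be a real polynomial in $\lambda$. Potentials are listed up to an additive constant and a rotation of the fixed axes.*

*(a) Let $a_1=a_2=1$, $a_3=a\ne1$ and $\partial U/\partial\varphi\not\equiv0$, with $\rho$ arbitrary. The system (1) is integrable exactly in the following cases:*

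1. *$a=2$, and $U$ is linear in $\alpha_1,\alpha_2,\beta_1,\beta_2,\gamma_1,\gamma_2$;*
2. *$a=2$, and $U=r_0\lambda_0+r_3\lambda_3+b_1(\lambda_0^2-\lambda_3^2)+b_2\lambda_0\lambda_3$;*
3. *$a=4$, and $U=r_0\lambda_0$.*

*(b) Let $a_1,a_2,a_3$ be distinct and $\rho=0$. The system (1) is integrable if and only if*
$$U=b_1(\boldsymbol\alpha,\mathbf I\boldsymbol\alpha)+b_2(\boldsymbol\beta,\mathbf I\boldsymbol\beta)+b_3(\boldsymbol\gamma,\mathbf I\boldsymbol\gamma).\tag{2}$$

These cases are known, case 2 being the lift of the system of [6] by the reduction of [1]. What is new is that there are no others. A potential with nonzero odd part always depends on $\varphi$, so among such potentials cases 2 and 3 are the only integrable ones.

For the proofs we introduce complex variables. Put
$$g=(\mathbf x,\mathbf y)=\begin{pmatrix}x_1&y_1\\x_2&y_2\end{pmatrix}=\begin{pmatrix}\lambda_0+i\lambda_3&-\lambda_2+i\lambda_1\\ \lambda_2+i\lambda_1&\lambda_0-i\lambda_3\end{pmatrix},\qquad\det g=1,$$
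$$m=-iM_3,\qquad e=-iM_1-M_2,\qquad f=-iM_1+M_2 .$$
Then
$$\{\mathbf x,m\}=\tfrac12\mathbf x,\quad\{\mathbf y,m\}=-\tfrac12\mathbf y,\quad\{\mathbf x,f\}=\mathbf y,\quad\{\mathbf y,e\}=\mathbf x,\quad\{\mathbf x,e\}=\{\mathbf y,f\}=0.\tag{3}$$
Left translations of $g$ by $SL(2,\mathbb C)$ preserve $\mathbf M$ and the bracket.

Set $x=x_1$, $y=y_1$, $s=x_2/x_1$, so that $y_2=sy+1/x$. Define momenta $p,q,\nu$ by
$$m=\tfrac12(p-q),\qquad e=xq/y,\qquad f=yp/x+\nu/x^2 .$$
By (3), the only nonzero brackets of these six coordinates are $\{x,p\}=x$, $\{y,q\}=y$ and $\{s,\nu\}=1$. For $a_1=a_2=1$ the function $\mathcal H=-2H$ is
$$\mathcal H=ef+am^2+\kappa m+V=K(p,q)+\frac{q\nu}{xy}+\kappa m+V,\tag{4}$$
$$K=pq+\frac a4(p-q)^2,\qquad\kappa=-2i\rho,\qquad V=-2U.$$

## 3. Reduction to limiting systems

### 3.1. A small parameter

The following argument goes back to Poincaré; compare Ziglin's lemma in [9].

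**Proposition 1.** *Let $H_\varepsilon=H_0+\varepsilon^rH_1+O(\varepsilon^{r+1})$ have three commuting integrals $F^i$, independent for generic $\varepsilon$. Suppose that all these functions are rational in $\varepsilon$ and the phase variables. Then $H_0$ is integrable. If a rational function $J$ commutes with every rational integral of $H_0$, then*
$$\{H_1,J\}=\{G,H_0\}\quad\text{for some rational }G.\tag{5}$$

*Proof.* Multiply the $F^i$ by powers of $\varepsilon$ so that $F^i=F_0^i+\varepsilon F_1^i+\cdots$. If the $F_0^i$ are dependent, take a polynomial relation $\Phi(F_0)=0$ of least degree. Then $\partial_i\Phi(F_0)\ne0$ for some $i$. Replacing $F^i$ by $\Phi(F)/\varepsilon$ lowers by one the order of $dF^1\wedge dF^2\wedge dF^3$ at $\varepsilon=0$. After finitely many steps the $F_0^i$ are independent commuting integrals of $H_0$.

Since $J$ commutes with them, $dJ=\sum c_i\,dF_0^i$ with rational $c_i$. The Lie derivative along the flow of $H_0$ shows that the $c_i$ are integrals. The terms of order $\varepsilon^r$ give $\{H_1,F_0^i\}=\{F^i_r,H_0\}$. So $G=\sum c_iF_r^i$ satisfies (5). ∎

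We introduce $\varepsilon$ into (4) by means of weights. Let $w(p)=w(q)=1$ and $w(\nu)=1-w(s)$, where $w(x),w(y),w(s)$ are any rational numbers. Multiplying each variable by $\varepsilon^{-w}$ changes the bracket only by a constant factor.

Suppose that a Hamiltonian is integrable and has no term of weight above 2. After clearing denominators in the exponents, Proposition 1 applies. Here $H_0$ consists of the terms of weight 2, and $H_1$ of the terms of the next weight.

### 3.2. A potential with one monomial

Write $Z^{\mathbf k}=x^{k_1}y^{k_2}$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form of $K$:
$$4\langle\mathbf k,\mathbf l\rangle=(k_1+k_2)(l_1+l_2)+(a-1)(k_1-k_2)(l_1-l_2).$$
It is nondegenerate for $a\ne1$. For nonzero $\mathbf k\in\mathbb Z_{\ge0}^2$ we have $\langle\mathbf k,\mathbf k\rangle>0$. Part (a) below is a version of the Kozlov–Treshchev condition [13, 14].

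**Proposition 2.** *In Proposition 1 let $H_0=K+CZ^{\mathbf k}$, where $a\ne1$, $C\ne0$ and $0\neq\mathbf k\in\mathbb Z^2_{\ge0}$.*

*(a) If $H_1$ is a nonzero multiple of $Z^{\mathbf l}$ with $\mathbf l\nparallel\mathbf k$, then $n=-2\langle\mathbf k,\mathbf l\rangle/\langle\mathbf k,\mathbf k\rangle$ is a nonnegative integer.*

*(b) If $H_1=q\nu/(xy)$ and $k_1\ne k_2$, then $(k_1+k_2)/\langle\mathbf k,\mathbf k\rangle$ is a positive integer.*

*Proof.* Put $\mathbf p=(p,q)$ and
$$J=k_2p-k_1q,\qquad u=\frac{\langle\mathbf k,\mathbf p\rangle}{\langle\mathbf k,\mathbf k\rangle},\qquad E=u^2+\frac{CZ^{\mathbf k}}{\langle\mathbf k,\mathbf k\rangle}.$$
The functions $J,E,s,\nu$ are integrals of $H_0$. After rescaling time by $\langle\mathbf k,\mathbf k\rangle$,
$$u'=u^2-E,\qquad \frac{(Z^{\mathbf l})'}{Z^{\mathbf l}}=\frac{2\langle\mathbf l,\mathbf p\rangle}{\langle\mathbf k,\mathbf k\rangle}=\tau J-nu .$$
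The constant $\tau$ is nonzero for $\mathbf l\nparallel\mathbf k$.

Complete the primitive vector parallel to $\mathbf k$ to a basis of $\mathbb Z^2$, and expand rational functions in Laurent series in the second basis monomial. Every rational function becomes a series of terms $RZ^{\mathbf l}$, one for each class in $\mathbb Z^2/\mathbb Z\mathbf k$, with $R\in\mathbb C(J,E,s,\nu)(u)$. Differentiation acts termwise:
$$(RZ^{\mathbf l})'=(\mathcal DR)Z^{\mathbf l},\qquad \mathcal DR=(u^2-E)R_u+(\tau J-nu)R.$$

Let $\mathbf l\nparallel\mathbf k$ and $R\ne0$. If $R$ has order $r$ at $u_0=\pm\sqrt E$, so does $\mathcal DR$, because $\tau J+(2r-n)u_0\ne0$. Thus $\mathcal DR\ne0$. Rational integrals therefore contain only terms with $\mathbf l\parallel\mathbf k$, and so they commute with $J$. Hence (5) holds.

Any other pole of $R$ is also a pole of $\mathcal DR$. So if $\mathcal DR$ is a polynomial in $u$, then $R$ is one too. In that case $\deg \mathcal DR=\deg R+1$ unless $\deg R=n$.

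In case (a), equation (5) requires $\mathcal DR$ to be a nonzero constant. Hence $n=\deg R$.

In case (b) we have $\mathbf l=(-1,-1)$ and $n=(k_1+k_2)/\langle\mathbf k,\mathbf k\rangle>0$. Now $\mathcal DR$ is a nonzero constant multiple of $\nu q$. If $\deg R\ne n$, then $\deg R=0$, and $q$ is proportional to $2\langle\mathbf l,\mathbf p\rangle=-(p+q)$. This is false. ∎

### 3.3. The dynamically symmetric body

**Proposition 3.** *Suppose that the system in Theorem 1(a) is integrable. Then $V=P_+(\mathbf x)+P_-(\mathbf y)$, where either $a=2$ and $\deg P_\pm\le2$, or $a=4$ and $\deg P_\pm=1$.*

*Proof.* Expand $V$ in matrix elements of the irreducible representations of $SL(2)$:
$$V=\mathrm{const}+\sum_{\mathbf k\in\Sigma}V_{\mathbf k},\qquad \Sigma\subset\mathbb Z^2_{\ge0}\setminus\{0\}.$$
Here $V_{\mathbf k}$ is a nonzero symmetric multilinear form evaluated on $k_1$ copies of $\mathbf x$ and $k_2$ copies of $\mathbf y$. After a generic left translation, each $V_{\mathbf k}$ contains $Z^{\mathbf k}$ with a coefficient $C_{\mathbf k}\ne0$.

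Use the coordinates $d=k_1+k_2$, $c=k_1-k_2$ on $\Sigma$. Since $V$ is real, $\Sigma$ is symmetric under $c\to-c$. Since $V$ depends on $\varphi$, some $c$ is nonzero. Let $\mathbf k$, with coordinates $(d,c)$, have the largest $c$ and, among such points, the largest $d$.

For large $t$ the point $\mathbf k$ maximizes $d+tc$ on $\Sigma$. Let $t_0\ge0$ be the least $t\geq 0$ for which it does, and let $\Gamma$ be the set of maximizers at $t_0$. This set contains another point, by minimality if $t_0>0$ and by symmetry if $t_0=0$.

Take $(w(x),w(y))$ to be the positive multiple of $(1+t_0,1-t_0)$ for which $w(Z^{\mathbf k})=2$. Put $w(s)=-w(x)-w(y)<0$. Then $x_2,y_2$ have smaller weights than $x_1,y_1$ respectively. By Proposition 1 the Hamiltonian
$$K+\frac{q\nu}{xy}+\sum_{\mathbf l\in\Gamma}C_{\mathbf l}Z^{\mathbf l}$$
is integrable.

Let $\mathbf l$, with coordinates $(d',c')$, be the neighbour of $\mathbf k$ in $\Gamma$. It is not parallel to $\mathbf k$, so we can choose new weights with $w(Z^{\mathbf k})=2$ and $w(Z^{\mathbf l})=1$. The weight of $\nu$ is now free. Giving $q\nu/(xy)$ first the weight $0$ and then the weight $3/2$, we obtain both conditions of Proposition 2.

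The first condition implies $dd'+(a-1)cc'\le0$. Since $a>0$, $d\ge c$ and $d'\ge|c'|$, this forces $c'<0$. If $t_0>0$, the point $(d',-c')$ would give a larger value of $d+t_0c$. Hence $t_0=0$, and $d'=d$ is the largest degree in $\Sigma$. The point $(d,-c')$ then lies in $\Gamma$, and the choice of $\mathbf l$ gives $c'=-c$. Thus $\Gamma=\{\mathbf k,\mathbf l\}$.

With $\Delta=d^2+(a-1)c^2>0$, the two conditions become
$$2-\frac{4d^2}{\Delta}\in\mathbb Z_{\ge0},\qquad\frac{4d}{\Delta}\in\mathbb Z_{>0}.$$
They give $(d,\Delta)=(1,2)$, $(1,4)$ or $(2,8)$. Since $0<c\le d$ and $c\equiv d\pmod 2$, we have $c=d$ and $\Delta=ad^2$. Thus $a=2,4,2$ respectively. For $d=2$ the mixed term $V_{(1,1)}$ is absent, because $\Gamma$ has only two points. ∎

## 4. The Kovalevskaya case

Let $a=2$. In this section $\kappa$ and the potential may be complex. Call a polynomial of degree at most 2 without constant term *admissible* if it is a quadratic form or a polynomial in a single linear form.

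**Theorem 2.** *Let $\deg P_\pm\le2$ and $P_\pm(0)=0$. The Hamiltonian*
$$\mathcal H=ef+2m^2+\kappa m+P_+(\mathbf x)+P_-(\mathbf y)\tag{6}$$
*is integrable if and only if both $P_+$ and $P_-$ are admissible.*

### 4.1. Necessity

A half-turn of the moving axes interchanges the roles of $P_+$ and $P_-$. So suppose that $P_+$ is not admissible.

After a left translation, $P_+=x+\tilde B(s)x^2$ with a nonconstant polynomial $\tilde B$. A shift of $s$ is also a left translation, so we may assume $\tilde B(0)=0$. Let $B=bs^j$, $j\in\{1,2\}$, be the lowest term of $\tilde B$.

The weights $w(x)=2$, $w(s)=-2/j$, $w(y)=2/j-2$ give $y_1,y_2$ nonpositive weights. If (6) is integrable, so is its limit $H_0+H_1$, where
$$H_0=\tfrac12(p^2+q^2)+x+Bx^2,\qquad H_1=\frac{q\nu}{xy}.$$
Increasing $w(y)$ turns $H_1$ into a perturbation of $H_0$.

The flow of $H_0$ preserves $q$, $s$ and $E=\frac12p^2+x+Bx^2$. With $v=1/x$ it reads
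$$\ddot v=2Ev-1,\qquad\dot v^2=2Ev^2-2v-2B,\qquad\dot y=qy,\qquad\dot\nu=-B_s/v^2 .$$
If a rational integral is expanded as $\sum F_ny^n$, then $\dot F_n+nqF_n=0$. Comparing degrees in $q$ gives $F_n=0$ for $n\ne0$. So rational integrals do not depend on $y$, and (5) applies to $J=q$. We obtain a rational $G$ with $\dot G=\nu v/y$. Keeping one term of its expansion, we may assume that $G$ is proportional to $1/y$.

The function
$$W=\frac{\dot v+qv-1/q}{(2E-q^2)\,y}$$
satisfies $\dot W=v/y$. Hence $G_1=G-\nu W$ satisfies $\dot G_1=B_sW/v^2$. The derivative $\partial G_1/\partial\nu$ is then an integral proportional to $1/y$, so it vanishes. All coordinates except $\nu$ are meromorphic in complex time, and therefore so is $G_1$.

On a generic trajectory $v$ has a zero $t_0$. There $\dot v^2=-2B$, $\ddot v=-1$ and $\dot W=0$, so
$$\operatorname*{Res}_{t_0}\dot G_1=B_s\,\frac{W(t_0)}{\dot v(t_0)^3}\ne0 .$$
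This is impossible for the derivative of a meromorphic function.

### 4.2. The Lax matrix and the integrals

Put $\xi=(x_1,x_2)^T$, $\eta=(y_2,-y_1)^T$ and
$$P_+=\tfrac12\xi^TS_+\xi-b_+^T\xi,\qquad P_-=\tfrac12\eta^TS_-\eta-b_-^T\eta,\qquad\mu=g\begin{pmatrix}2m&f\\e&0\end{pmatrix}g^{-1}+\frac\kappa2,$$
with symmetric $S_\pm$. Admissibility means that, for each sign, either $b_\pm=0$ or $S_\pm$ is a multiple of $b_\pm b_\pm^T$.

For constant matrices $\Omega,\Omega'$, relations (3) and the Jacobi identity give
$$\{\xi,\operatorname{tr}\mu\Omega\}=\Omega\xi,\quad\{\eta,\operatorname{tr}\mu\Omega\}=-\Omega^T\eta,\quad\{\operatorname{tr}\mu\Omega,\operatorname{tr}\mu\Omega'\}=\operatorname{tr}\mu[\Omega,\Omega'].\tag{7}$$

Define $\mathbf L=\mathcal B^{-1}\mathcal A$, where the blocks have sizes $2,2,1,1$:
$$\mathcal A=\begin{pmatrix}0&\mu&\zeta\xi&b_-/\zeta\\-\mu^T&0&b_+/\zeta&\zeta\eta\\-\zeta\xi^T&-b_+^T/\zeta&0&0\\-b_-^T/\zeta&-\zeta\eta^T&0&0\end{pmatrix},\qquad
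\mathcal B=\begin{pmatrix}S_-/\zeta^2&1&0&0\\1&S_+/\zeta^2&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.$$
Write $\mathcal B=\mathcal B_0+\zeta^{-2}\mathcal S$, and expand all matrices in powers of $1/\zeta$.

We show that the coefficients of the series $\operatorname{tr}\mathbf L^{2k}$ commute. We use the Adler–Kostant–Symes argument, as in [2], for a deformed commutator of the kind used in [15]. Lax matrices in the form of a quotient appear in [3].

Let $\Theta=\operatorname{diag}(i,i,-i,-i,1,-1)$. Then $\mathcal A(i\zeta)=\Theta\mathcal A(\zeta)\Theta$, and the same holds for $\mathcal B$. On the skew-symmetric series $\mathcal N=\sum\mathcal N_k\zeta^k$ satisfying $\mathcal N(i\zeta)=\Theta^{-1}\mathcal N(\zeta)\Theta^{-1}$, define
$$\omega(\mathcal N,\mathcal N')=\tfrac12[\zeta^0]\operatorname{tr}\mathcal A(\mathcal N\mathcal B\mathcal N'-\mathcal N'\mathcal B\mathcal N).$$
Here $[\zeta^0]$ denotes the constant term. Let $\mathcal N^+$ be the part of $\mathcal N$ of positive degree, and $\mathcal N^-=\mathcal N-\mathcal N^+$.

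**The form $\omega$ vanishes on positive parts.** Above the diagonal, $\mathcal N_1$ has only the blocks $(1,4)$ and $(2,3)$. Denote them by $v_-$ and $v_+$. Then
$$\mathcal N_1\mathcal S\mathcal N_1'=-\operatorname{diag}(0,0,v_+^TS_+v_+',v_-^TS_-v_-')=\mathcal N_1'\mathcal S\mathcal N_1,$$
so $\mathcal A_0$ does not contribute. Up to transposition and interchange of the arguments, each remaining term is $\operatorname{tr}(\mathcal A_{-1}\mathcal N_1\mathcal S\mathcal N_2')$. By admissibility the matrix
$$\mathcal A_{-1}\mathcal N_1\mathcal S=-\operatorname{diag}(b_-v_-^TS_-,\,b_+v_+^TS_+,\,0,0)$$
is symmetric. Since $\mathcal N_2'$ is skew, the trace is zero.

**On the remaining parts $\omega$ is the Poisson bracket.** Suppose that $dF=\frac12[\zeta^0]\operatorname{tr}(\mathcal N\,d\mathcal A)$. Let $\Omega$ be the block $(2,1)$ of $\mathcal N_0$, and let $\pi_+^T,\pi_-^T$ be the blocks $(3,1),(4,2)$ of $\mathcal N_{-1}$. Then $dF=\operatorname{tr}\Omega\,d\mu+\pi_+^Td\xi+\pi_-^Td\eta$. For two such functions only $\mathcal B_0$ contributes, and by (7)
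$$\omega(\mathcal N^-,\mathcal N'^-)=\operatorname{tr}\mu[\Omega,\Omega']+(\pi_+^T\Omega'-\pi_+'^T\Omega)\xi-(\pi_-^T\Omega'^T-\pi_-'^T\Omega^T)\eta=\{F,F'\}.$$

**Involution.** The series $\operatorname{tr}\mathbf L^{2k}$ contains only powers of $\zeta^4$. For its coefficient at $\zeta^{-4r}$ we can take $\mathcal N=4k\,\zeta^{4r}\mathbf L^{2k-1}\mathcal B^{-1}$. Since $\mathcal{ANB}=\mathcal{BNA}$, this series lies in the kernel of $\omega$. For two such coefficients it follows that
$$\{F,F'\}=\omega(\mathcal N^-,\mathcal N'^-)=\omega(\mathcal N^+,\mathcal N'^+)=0.$$

**The integrals.** With $\delta=\zeta^{-2}$, the upper $4\times4$ block of $\mathcal B^{-1}$ is
$$\begin{pmatrix}-\delta S_+-\delta^3S_+S_-S_+&1+\delta^2S_+S_-\\1+\delta^2S_-S_+&-\delta S_--\delta^3S_-S_+S_-\end{pmatrix}+O(\delta^4).$$
This gives $\frac14\operatorname{tr}\mathbf L^2=\mathcal H+\frac14\kappa^2+\zeta^{-4}F_2+\cdots$, where
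$$F_2=\operatorname{tr}(S_-S_+\mu^2)-\tfrac12\operatorname{tr}(S_+\mu S_-\mu^T)+\tfrac12(\nabla_\xi P_+,S_-\nabla_\xi P_+)+\tfrac12(\nabla_\eta P_-,S_+\nabla_\eta P_-).$$
Thus $\mathcal H$, $F_2$ and $F_4=[\zeta^0]\operatorname{tr}\mathbf L^4$ commute.

For $P_+=\xi_1^2$, $P_-=\eta_1^2$, their leading parts in $\mathbf M$ are $\frac12\operatorname{tr}\mu^2$, $\frac12(\operatorname{tr}\mu^2-\mu_{22}^2)$ and $2\operatorname{tr}\mu^4$, taken at $\kappa=0$. These are independent, because $\mu$ ranges over a dense set of matrices.

Any admissible pair can be joined to this one by a polynomial curve of admissible pairs. It suffices to interpolate linearly the quadratic form, or the data $c_1,c_2,\ell$ in $c_1\ell+c_2\ell^2$. The three integrals are independent at a generic point of the curve. Proposition 1 then gives integrability at the given pair, which proves Theorem 2. ∎

**Remark 2.** The polynomials $P_+$ and $P_-$ may be of different admissible types, for example
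$$V=x_1^2+x_2^2+c_1y_2+c_2y_2^2,\qquad c_1\ne0.$$
To our knowledge these cases are new. No one-parameter subgroup of the group $GL(2)$ generated by $\mu$ preserves this potential, so the reductions of [1] do not apply. The system is real for real $\kappa,c_1,c_2,e,f,m$ and $g\in SL(2,\mathbb R)$, that is, for split quaternions.

### 4.3. Real potentials

For $a=2$ and real $U$, Proposition 3 and Theorem 2 show that the system is integrable exactly when $U=\operatorname{Re}P(x_1,x_2)+\mathrm{const}$ with $P$ admissible. Quadratic forms give case 1. A polynomial in one linear form becomes a polynomial in $x_1=\lambda_0+i\lambda_3$ after a rotation of the fixed axes, which gives case 2.

For $a=4$, a rotation brings a linear potential to $r_0\lambda_0$. This system has the commuting integrals $M_3-N_3$ and $(2m+\kappa/2)ef-r_0(ey_1-fx_2)$ [5]. Theorem 1(a) is proved.

## 5. The dynamically asymmetric body

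Let $0<a_1<a_2<a_3$ and $\rho=0$. Consider the commuting vector fields
$$X=\{\cdot,T\},\qquad Y=\{\cdot,\tfrac12\mathbf M^2\}.$$
The flow of $Y$ fixes $\mathbf M$ and sends $\lambda$ to $\lambda\exp(\tau\mathbf M/2)$. Write $j^2=\mathbf M^2$ and $h=(\mathbf M,\mathbf{AM})$. By *the pencil* we mean the nonzero complex linear combinations of these two quadratic forms.

### 5.1. Integrals of the Euler top on complex levels

**Proposition 4.** *(a) If $G$ is rational and $XG=0$, then $YG=0$.*

*(b) Let $\phi$ belong to the pencil. If $G$ is a polynomial and $XG=0$ on $\phi=0$, then $YG=0$ there.*

*Proof.* Put
$$z=\frac{a_1M_1^2+a_2M_2^2}{M_1^2+M_2^2},\qquad\mathbf n=\frac{(M_2,-M_1,0)}{\sqrt{M_1^2+M_2^2}}.$$
Here $jz$ is the classical rate of precession, and $\mathbf n$ is the line of nodes. The angular velocity $(\mathbf A-z)\mathbf M$ of the field $X-zY$ lies in the plane of $\mathbf n$ and $\mathbf e_3$. Consequently $\mathbf M$ and $\mathbf n$ are fixed in space along this field. These two vectors determine its position $\tilde\lambda(t)$ up to sign, even when $j=0$. The motion along $X$ is
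$$\lambda(t)=\tilde\lambda(t)\exp\Bigl(\tfrac12\mathbf M(t)\int z\,dt\Bigr).\tag{8}$$

Suppose first that $h\ne a_ij^2$ for all $i$. Then $\mathbf M$ moves on a smooth connected complex curve. From
$$z-a_3=\frac{h-a_3j^2}{j^2-M_3^2},\qquad\dot M_3=(a_2-a_1)M_1M_2$$
we obtain
$$\dot z^2=4(h-j^2z)\Pi(z),\qquad\Pi=(z-a_1)(z-a_2)(z-a_3).\tag{9}$$
A suitable multiple of any cycle on the curve (9) lifts to a loop along which $\mathbf M$, $\mathbf n$ and $\tilde\lambda$ return to their initial values. By (8), $G$ is invariant under the flow of $Y$ for a nonzero multiple of the time $\tau=\oint z\,dz/\dot z$.

Along an orbit of $Y$, the function $G$ is rational in $e^{ij\tau/2}$ if $j\ne0$, and in $\tau$ if $j=0$. To conclude that $YG=0$, it is therefore enough to find a period with $j\tau\notin\mathbb R$, or with $\tau\ne0$ when $j=0$. There are three possibilities.

- If $j=0$, the integral of $z/\sqrt{h\Pi}$ over $[a_1,a_2]$ is nonzero.
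- If $h_0=h/j^2$ is not real, the imaginary part of $z/\sqrt{(h_0-z)\Pi}$ has constant nonzero sign on $(a_1,a_2)$.
- If $h_0$ is real, integrate between the two middle roots of $(h_0-z)\Pi$. There this polynomial is negative and $z>0$, so the integral is nonzero and purely imaginary.

This proves (a), and also (b) on these levels.

It remains to treat a polynomial $G$ on a level $h=a_ij^2$ with $j\ne0$. Formula (8) does not use the ordering of the axes, so relabel them to make $i=3$. Then $z\equiv a_3$ and $\mathbf n$ is constant. Nonstationary solutions have $M_3=j\tanh c(t-t_0)$ with $c\ne0$. Hence $\mathbf M$ and $\tilde\lambda$ are bounded along a generic ray in the complex $t$-plane.

Decompose $G=\sum G_k$, where $YG_k=\frac i2kj\,G_k$. Each $G_k$ is constant along $X$. By (8), it equals $e^{ikja_3t/2}G_k(\mathbf M,\tilde\lambda)$. For $k\ne0$, choose a ray on which the exponential tends to zero. This gives $G_k=0$. ∎

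### 5.2. Proof of Theorem 1(b)

Bogoyavlensky [4] proved that the potential (2) has three independent commuting polynomial integrals.

Conversely, let the system be integrable. Rescaling $\mathbf M$ gives $H_\varepsilon=T+\varepsilon^2U$. By Propositions 1 and 4(a),
$$XG=YU\quad\text{for some rational }G.\tag{10}$$
The complex polynomials $U$ satisfying (10) form a vector space invariant under left translations. It is spanned by the translates of its highest weight vectors, which are binary forms in $x,y$. So let $U(x,y)$ be such a form, of degree $d>0$.

**The function $G$ can be taken to be a binary form over $\mathbb C(\mathbf M)$.** By Proposition 4(a), $YG$ is uniquely determined by $U$. The map $U\mapsto YG$ is therefore linear and commutes with left translations. The translates of $YG$ span a finite-dimensional space, so its poles depend only on $\mathbf M$. Being a highest weight vector, $YG$ is a form of degree $d$ in $x,y$ over $\mathbb C(\mathbf M)$.

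On such forms $Y$ is diagonalizable, with eigenvalues of the form $ikj/2$, $k\in\mathbb Z$. Hence $Y=R(Y)Y^2$ for a polynomial $R$ over $\mathbb C(j^2)$. Replace $G$ by $R(Y)YG$, and keep the term of degree zero in its expansion in homogeneous functions of $\mathbf M$. Equation (10) still holds.

**The function $G$ can be taken independent of $\mathbf M$.** The Euler field $\mathbf M\times\mathbf{AM}$ is radial only at seven points of $\mathbb{CP}^2$. These are the three axes and the four simple base points $h=j^2=0$ of the pencil. So on an irreducible invariant curve in $\mathbb{CP}^2$, every rational function annihilated by $X$ is constant.

Since $XG$ has no poles, each irreducible factor of the denominator of $G$ defines an invariant curve. On this curve $h:j^2$ is constant, so the factor divides a member of the pencil. Thus
$$X\hat G=\phi_1\cdots\phi_k\,YU,\tag{11}$$
where the $\phi_i$ belong to the pencil and $\hat G$ is a form of degree $d$ in $x,y$ and of degree $2k$ in $\mathbf M$. Take the least possible $k$, and suppose that $k>0$.

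We use the integral
$$\nu=fx^2-2mxy-ey^2=(\mathbf M,\boldsymbol\sigma),\qquad\boldsymbol\sigma=\bigl(i(y^2-x^2),\,x^2+y^2,\,2ixy\bigr)=\boldsymbol\beta-i\boldsymbol\alpha .$$
By (3), $Yx=\nu_y/4$ and $Yy=-\nu_x/4$, where the derivatives are taken at fixed $\mathbf M$. By Proposition 4(b), the Jacobian of the binary forms $\hat G$ and $\nu$ vanishes on the cone $\phi_1=0$. Hence $\hat G^2/\nu^d$ depends only on $\mathbf M$ there.

Let $\chi$ be a member of the pencil not proportional to $\phi_1$. The ratio $\hat G^4/(\nu^{2d}\chi^{4k-d})$ has degree zero and is annihilated by $X$. It is therefore constant on each component of the conic $\phi_1=0$. If this constant is nonzero, comparing orders of vanishing at a base point shows that $4k-d$ is a nonnegative multiple of 4. Then on that component
$$\hat G=C\chi^{k-d/4}\nu^{d/2}.$$
If the conic is a pair of lines, they meet at a point where $\chi\ne0$, so the two constants $C$ agree.

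In every case $\hat G$ is congruent modulo $\phi_1$ to a polynomial integral of $X$, possibly zero. Subtracting this integral and dividing by $\phi_1$ lowers $k$ in (11). Hence $k=0$, and $G=G(x,y)$.

**The form of $U$.** Now (10) is linear in $\mathbf M$ and gives $\{U-a_iG,M_i\}=0$ for each $i$. For odd $d$ this implies $U=a_iG$ for all $i$, so $U=0$. For $d=2l$ it implies $U-a_iG=c_i\sigma_i^l$. Eliminating $U$ and $G$, we get
$$(a_2-a_3)c_1\sigma_1^l+(a_3-a_1)c_2\sigma_2^l+(a_1-a_2)c_3\sigma_3^l=0.$$

Since $\boldsymbol\sigma^2=0$, this is a linear relation between $(1+u^2)^{l/2}$, $1$ and $u^l$, where $u=\sigma_3/\sigma_2$. For $l\ne2$ the coefficient of $u^2$ gives $c_1=0$. Then all $c_i$ vanish, and $U=0$.

For $l=2$ the relation is unique up to a factor, and so is the pair $(U,G)$. Substitution shows that
$$U=(\boldsymbol\sigma,\mathbf I\boldsymbol\sigma),\qquad G=-(\boldsymbol\sigma,\mathbf A\boldsymbol\sigma)\det\mathbf I$$
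is such a pair. The translates of this $U$ span the contractions of the tensor of inertia, written in the fixed axes, with constant traceless symmetric tensors. For a real potential this tensor can be taken real. Diagonalizing it gives (2). ∎

## 6. Quaternion Euler–Poisson equations

**Theorem 3.** *The system $H=T+\sum_{i=0}^3 r_i\lambda_i$, with real $r_i$ not all zero, is integrable if and only if $a_1:a_2:a_3$ equals $1:1:1$, $1:1:2$ or $1:1:4$, up to a permutation. If the $a_i$ are distinct, it has no rational integral independent of $H$.*

*Proof.* We may assume $U=r_0\lambda_0$. The spherical top has the commuting integrals $H$, $(\mathbf M-\mathbf N)^2$ and $M_3-N_3$ [1]. The rest of the first statement follows from Theorem 1.

Let the $a_i$ be distinct, and suppose that an additional integral exists. Apply the procedure of Proposition 1 to it and to $H_\varepsilon=T+\varepsilon^2r_0\lambda_0$. We obtain an integral $F_0+\varepsilon F_1+\cdots$ with $F_0$ independent of $T$.

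By Proposition 4(a), $XF_0=YF_0=0$. Hence $dF_0=c_0\,dT+\sum_{i=1}^3 c_i\,dN_i$, where the $c_i$ are rational integrals of $X$ and $Y$, and $(c_1,c_2,c_3)\ne0$. Since $\{N_i,\lambda_0\}=\lambda_i/2$, the terms of order $\varepsilon^2$ give
$$XG=\ell,\qquad\ell=c_1\lambda_1+c_2\lambda_2+c_3\lambda_3,$$
with rational $G$.

We have $Y^2\ell=-j^2\ell/4$. So $(Y^2+j^2/4)G$ is annihilated by $X$, and hence by $Y$. Replacing $G$ by $-4Y^2G/j^2$, we may assume $Y^2G=-j^2G/4$. The functions $G_\pm=YG\pm\frac i2jG$ then satisfy $YG_\pm=\pm\frac i2jG_\pm$. In particular, they are odd in $\lambda$.

Continue a generic real motion of the Euler top to complex time. The vector $\mathbf M(t)$ is elliptic, with simple poles, and it is odd about each pole $t_0$. Its residue $\mathbf M^0$ satisfies $\mathbf M^0\times\mathbf{AM}^0=-\mathbf M^0$, whence $(\mathbf{AM}^0,\mathbf{AM}^0)=-1$. In the variable $(t-t_0)^2$, the equation $\dot\lambda=\frac12\lambda\,\mathbf{AM}$ is therefore Fuchsian, with diagonalizable residue and exponents $\pm\frac14$. Thus $(t-t_0)^{1/2}\lambda$ is holomorphic at $t_0$.

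Since $Y\lambda=\frac12\mathbf N\lambda$, the derivatives $\dot G_\pm$ are linear forms in $\lambda$ with constant coefficients. So $G_\pm$ are locally holomorphic away from the poles. They change sign around a pole, and hence $G_\pm=O((t-t_0)^{1/2})$.

Suppose that $G_\pm\not\equiv0$. The ratio $\dot G_\pm/G_\pm$ is invariant under $Y$, so for fixed $\mathbf N$ it depends only on $\mathbf M$. It is an elliptic function which has poles, all with positive residues. This is impossible, so $\ell=Y\ell=0$ along the motion.

Taking the real or imaginary part, we get a nonzero real linear form $\ell'$ with $\ell'(\lambda)=\ell'(\mathbf N\lambda)=0$. These equations confine $\lambda$ to a circle $e^{\tau\mathbf N}\lambda(0)$, on which $\mathbf M$ is constant. This contradicts the choice of a generic motion. ∎

Thus every real integrable superposition of linear and quadratic quaternion potentials in the Kovalevskaya case with a nonzero linear part admits the reduction of [1]. For complex and split quaternions there are additional cases that do not.

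Our classification does not cover nonlinear potentials of the spherical top, potentials with the Lagrange symmetry, singular potentials, or vector potentials of the type considered in [1, 3]. It also leaves open the existence of nonrational integrals, and of integrals defined only on a single level set.
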